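\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dgh}{d_{\mathrm{GH}}}
\newcommand{\dis}{\operatorname{dis}}

\title{\textbf{A short construction of Gromov-Hausdorff-optimal
correspondences between consecutive spheres}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof that the Gromov-Hausdorff distance between
the spheres $\Sp^3$ and $\Sp^4$, with their geodesic metrics, is
$\frac12\arccos\left(\frac{-1}{4}\right)$. This theorem is due to
Rodr\'iguez Mart\'in, whose proof relies on computer verification. Our
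argument applies without change to $\Sp^n$ and $\Sp^{n+1}$ for every
$n\geq1$. It therefore also gives a short proof of the conjecture of Lim,
M\'emoli and Smith that was recently settled by Kim, Lim and M\'emoli.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This article concerns the Gromov-Hausdorff (GH) distance between round
spheres of consecutive dimensions. We begin with the definitions. The
\textit{distortion} of a nonempty relation $R\subseteq X\times Y$ between two
metric spaces is
\[
\dis(R):=\sup\{|d_X(x,x')-d_Y(y,y')| : (x,y),(x',y')\in R\},
\]
and $R$ is a \textit{correspondence} if it projects onto both $X$ and $Y$.
The \textit{GH distance} $\dgh(X,Y)$ is the infimum of the Hausdorff
distances between isometric copies of $X$ and $Y$ in a common metric space.
We only use it through the standard formula \cite[Theorem 7.3.25]{BBI}
\begin{equation}\label{GH}
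\dgh(X,Y)=\tfrac12\inf\{\dis(R) : R\text{ is a correspondence between $X$ and $Y$}\}.
\end{equation}

Give the unit sphere $\Sp^n\subseteq\R^{n+1}$ its geodesic metric, and put
\[
\zeta_n:=\arccos\left(\frac{-1}{n+1}\right).
\]
Building on work of Dubins and Schwarz \cite{DS}, Lim, M\'emoli and Smith
showed that $\dgh(\Sp^n,\Sp^{n+1})\geq\frac12\zeta_n$
\cite[Theorem B]{LMS}. They proved equality for $n=1,2$ and conjectured it
for all $n$ \cite[Conjecture 1]{LMS}. The next case was obtained by
Rodr\'iguez Mart\'in.

\begin{theorem}[{\cite[Theorem 1.5]{RM}}]\label{S3S4}
$\dgh(\Sp^3,\Sp^4)=\frac12\arccos\left(\frac{-1}{4}\right)$.
\end{theorem}

In \cite{RM} several inequalities are checked by computer on fine grids, and
the map used there has distortion larger than $\zeta_n$ once $n\geq7$. (That
paper also reproves the formulas of Harrison and Jeffs \cite{HJ} for
$\dgh(\Sp^1,\Sp^n)$, which we do not discuss; see \cite{Ad} for a short proof
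in odd dimensions.) Kim, Lim and M\'emoli then established the whole
conjecture.

\begin{theorem}[{\cite{KLM}}]\label{Main}
For every integer $n\geq1$, $\dgh(\Sp^n,\Sp^{n+1})=\frac12\zeta_n$.
\end{theorem}

Their `anchored--chord' correspondence depends on a weight function with two
branches, linked by an involution. The estimate of its distortion takes
several sections and appendices, and includes an optimization over pairs of
spherical caps.

Our purpose is to prove Theorem \ref{Main}, and with it Theorem \ref{S3S4},
by means of a different correspondence. It is given by one formula, and its
distortion is bounded using only the triangle inequality, a few algebraic
identities, and the concavity of sine and cosine on $[0,\frac\pi2]$.

\subsubsection*{Structure of the paper}
Section \ref{Prelim} fixes notation and records two simple facts about
spheres. Section \ref{Upper} contains the new material, namely the
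correspondence and the bound on its distortion. Appendix \ref{Lower} derives
the known lower bound from the theorems of Borsuk-Ulam and Carath\'eodory, so
that no result of \cite{LMS,RM,KLM} has to be assumed.

\subsubsection*{Main idea of Section \ref{Upper}}
Several features of the construction come from earlier work. As in
\cite{LMS}, we work on the upper hemisphere of $\Sp^{n+1}$, inscribe a
regular simplex in the equator $\Sp^n$, and relate each point of the equator
to itself. As in \cite{RM,KLM}, a point of the hemisphere is sent into the
arc joining a vertex of the simplex to the projection of that point to the
equator. Points attached to the same vertex are compared through an isometry
depending on the vertex, a device that also appears in \cite{KLM}.

The difference lies in the map attached to a vertex $p$. We define it on the
whole quarter sphere where $\langle x,p\rangle\geq0$, rather than on a
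Voronoi cell, and we do not make it agree with the identity on the equator.
First the arc from the north pole to $p$ is collapsed to $p$, which folds the
quarter sphere onto the hemisphere of $\Sp^n$ centered at $p$. Then a
M\"obius transformation shrinks this hemisphere to the concentric cap of
radius $\frac12(\pi-\zeta_n)$. The coefficients of this transformation
satisfy exactly the identities that the distortion estimate requires.

\section{Notation and preliminaries}\label{Prelim}

We write $d(x,y)=\arccos\langle x,y\rangle\in[0,\pi]$ for the distance in any
unit sphere. For a relation $R$ between two spheres, $-R$ denotes
$\{(-x,-y):(x,y)\in R\}$. The first lemma is the `helmet trick' of
\cite{LMS}, in the form given in \cite[Section 2]{RM}.

\begin{lemma}[Helmet trick]\label{Helmet}
Every nonempty relation $R$ between two spheres satisfies
$\dis(R\cup-R)=\dis(R)$.
\end{lemma}

\begin{proof}
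Negating either one of the pairs $(x,y)$, $(x',y')$ replaces $d(x,x')$ and
$d(y,y')$ by $\pi-d(x,x')$ and $\pi-d(y,y')$. So it does not change
$|d(x,x')-d(y,y')|$.
\end{proof}

\begin{lemma}\label{Sine}
Let $p,x,x'$ be unit vectors with $\langle p,x\rangle\geq0$, and let
$D=d(x,x')$. If $D\geq\frac\pi2$, then $\langle p,x'\rangle\leq\sin D$. If
$D\leq\frac\pi2$, then $\langle p,x'\rangle\geq-\sin D$.
\end{lemma}

\begin{proof}
Since $d(p,x)\leq\frac\pi2$, we have
$D-\frac\pi2\leq d(p,x')\leq D+\frac\pi2$. Now use that cosine decreases on
$[0,\pi]$.
\end{proof}

\section{Distance from \texorpdfstring{$\Sp^n$ to $\Sp^{n+1}$}{Sn to Sn+1}}
\label{Upper}

Fix $n\geq1$. We use the following notation.
\begin{itemize}
\item $N=(0,\dots,0,1)$ is the north pole of $\Sp^{n+1}$. We identify $\Sp^n$
with the equator $\Sp^{n+1}\cap N^\perp$, and let
$H_+=\{x\in\Sp^{n+1}:\langle x,N\rangle\geq0\}$.
\item $\theta=\frac12(\pi-\zeta_n)$, $c=\cos\theta$ and $s=\sin\theta$. As
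$\frac\pi2<\zeta_n<\pi$, we have $0<\theta<\frac\pi4$ and $0<s<c<1$.
\item $p_1,\dots,p_{n+2}\in\Sp^n$ are the vertices of a regular simplex. Thus
$\sum_ip_i=0$, and $\langle p_i,p_j\rangle=\frac{-1}{n+1}=-\cos2\theta$ for
$i\neq j$.
\item $Q_i=\{x\in H_+:\langle x,p_i\rangle\geq0\}$. These quarter spheres
cover $H_+$, because $\sum_i\langle x,p_i\rangle=0$ for every $x$.
\end{itemize}

Decompose a point $x\in Q_i$ as
\[
x=w+mp_i+tN,\qquad\text{with } w\perp p_i,\quad w\perp N,\quad m,t\geq0.
\]
Put $r=\sqrt{m^2+t^2}\in[0,1]$, so that $|w|^2=1-r^2$, and define
\begin{equation}\label{DefF}
F_i(x):=ap_i+bw,\qquad\text{where}\quad
a=\frac{c+r}{1+cr},\quad b=\frac{s}{1+cr}.
\end{equation}

\begin{lemma}[Properties of the coefficients]\label{Coef}
Let $r,r'\in[0,1]$, and let $a,b$ and $a',b'$ be the corresponding
coefficients in \eqref{DefF}. Then
\begin{enumerate}[label=\textup{\alph*)}]
\item\label{Ca} $0<b\leq a\leq1$ and $a^2+b^2(1-r^2)=1$;
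\item\label{Cb} $ab'+a'b\leq\sin2\theta$;
\item\label{Cc} $(aa'-bb')\cos2\theta+(ab'+a'b)\sin2\theta=1-rr'bb'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Directly from \eqref{DefF},
\[
ca+sb=1\qquad\text{and}\qquad sa-cb=rb.
\]
Adding the squares of these equations gives the identity in \ref{Ca}, and
hence $a\leq1$. Also $0<b\leq a$, since $0<s<c$. The left side of \ref{Cc}
equals $(ca+sb)(ca'+sb')-(sa-cb)(sa'-cb')$, which is $1-rr'bb'$. Finally, as
$2c^2\geq1$,
\[
ab'+a'b=\frac{s(2c+r+r')}{(1+cr)(1+cr')}
\leq\frac{2sc\,(1+cr+cr')}{(1+cr)(1+cr')}\leq2sc=\sin2\theta.\qedhere
\]
\end{proof}

By Lemma \ref{Coef}\ref{Ca}, $F_i(x)$ is a unit vector. It is orthogonal to
$N$, so $F_i$ maps $Q_i$ into $\Sp^n$. Consider the relation
\[
R:=\{(y,y):y\in\Sp^n\}\cup\bigcup_{i=1}^{n+2}\{(x,F_i(x)):x\in Q_i\}
\subseteq H_+\times\Sp^n.
\]
It projects onto $H_+$ and onto $\Sp^n$, so $R\cup-R$ is a correspondence
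between $\Sp^{n+1}$ and $\Sp^n$. By \eqref{GH} and Lemma \ref{Helmet}, the
inequality $\dgh(\Sp^n,\Sp^{n+1})\leq\frac12\zeta_n$ is a consequence of the
next statement.

\begin{prop}\label{Dist}
$\dis(R)\leq\zeta_n$.
\end{prop}

To prove it, take $(x,y),(x',y')\in R$ and write
\[
D=d(x,x'),\qquad E=d(y,y').
\]
We check that $|D-E|\leq\zeta_n$ in the three subsections below.

\subsection{One of the pairs is diagonal}

Say $x'=y'$. The triangle inequality gives $|D-E|\leq d(x,y)$. Either $y=x$,
or $y=F_i(x)$ for some $i$, in which case
$\langle x,y\rangle=am+b|w|^2\geq0$. So $|D-E|\leq\frac\pi2<\zeta_n$.

\subsection{Both pairs use the same vertex}

Suppose $y=F_i(x)$ and $y'=F_i(x')$. Let $T$ be the rotation of $\R^{n+2}$
which fixes every vector orthogonal to $p_i$ and $N$, and satisfies
$Tp_i=cp_i-sN$ and $TN=sp_i+cN$. The $p_i$-coordinate of $Tx$ is
$cm+st\geq s(m+t)\geq sr$. Therefore
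\[
\langle Tx,y\rangle\geq sra+b(1-r^2)
=s\,\frac{r(c+r)+1-r^2}{1+cr}=s=\cos\frac{\zeta_n}{2}.
\]
So $d(Tx,y)\leq\frac12\zeta_n$, and likewise $d(Tx',y')\leq\frac12\zeta_n$.
As $d(Tx,Tx')=D$, the triangle inequality yields $|D-E|\leq\zeta_n$.

\subsection{The pairs use different vertices}

Suppose $y=F_i(x)$ and $y'=F_j(x')$ with $i\neq j$, and use primes for the
quantities attached to $x'$ and $p_j$. Substituting $w=x-mp_i-tN$ in
\eqref{DefF}, we get
\[
y=hp_i+b(x-tN),\qquad\text{where } h:=a-bm.
\]
Here $0\leq h\leq a$, because $0\leq m\leq1$ and $0<b\leq a$. The same holds
for $y'$, and so
\begin{equation}\label{CosE}
\cos E=-hh'\cos2\theta+hb'\langle p_i,x'\rangle+h'b\langle p_j,x\rangle
+bb'(\cos D-tt').
\end{equation}

\paragraph{Case 1: $D\geq\frac\pi2$.}
The first and last terms on the right of \eqref{CosE} are at most $0$. By
Lemma \ref{Sine} and Lemma \ref{Coef}\ref{Cb},
\[
\cos E\leq(ab'+a'b)\sin D\leq\sin D=\cos\left(D-\tfrac\pi2\right).
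\]
Hence $D-\frac\pi2\leq E\leq\pi\leq D+\frac\pi2$, and
$|D-E|\leq\frac\pi2<\zeta_n$.

\paragraph{Case 2: $D\leq\frac\pi2$.}
Now $D-E<\zeta_n$, so we only need $E\leq D+\zeta_n$. This is automatic when
$D\geq\pi-\zeta_n=2\theta$, so assume $D\leq2\theta$. Using Lemma \ref{Sine}
and the bounds $h\leq a$, $h'\leq a'$, $tt'\leq rr'$ in \eqref{CosE}, we
obtain
\[
\cos E\geq-aa'\cos2\theta-(ab'+a'b)\sin D+bb'(\cos D-rr').
\]
Since $\cos(D+\zeta_n)=-\cos2\theta\cos D-\sin2\theta\sin D$, this says that
$\cos E-\cos(D+\zeta_n)\geq g(D)$, where, with $a,b,r,a',b',r'$ held fixed,
\[
g(u):=(\cos2\theta+bb')\cos u+(\sin2\theta-ab'-a'b)\sin u
-aa'\cos2\theta-rr'bb'.
\]
The coefficient of $\cos u$ is positive, and that of $\sin u$ is nonnegative
by Lemma \ref{Coef}\ref{Cb}. So $g$ is concave on
$[0,2\theta]\subseteq[0,\frac\pi2]$. At the endpoints we have
\[
g(0)=(1-aa')\cos2\theta+(1-rr')bb'\geq0\qquad\text{and}\qquad g(2\theta)=0,
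\]
by parts \ref{Ca} and \ref{Cc} of Lemma \ref{Coef} respectively. Thus
$g(D)\geq0$, and $\cos E\geq\cos(D+\zeta_n)$. As $D+\zeta_n\leq\pi$, we
conclude that $E\leq D+\zeta_n$.

\medskip
This proves Proposition \ref{Dist}. Together with the lower bound,
Proposition \ref{LowerBound} below, it proves Theorem \ref{Main}. Theorem
\ref{S3S4} is the case $n=3$.\qed

\appendix

\section{The lower bound}\label{Lower}

Nothing in this appendix is new. The statement is a case of
\cite[Theorem B]{LMS}, and the proof is a version of the usual argument for
the Dubins-Schwarz theorem \cite{DS}; compare \cite[Appendix A]{LMS} and
\cite[Section 1]{KLM}. We use two classical theorems. By the Borsuk-Ulam
theorem, every continuous odd map $\Sp^{n+1}\to\R^{n+1}$ has a zero. By
Carath\'eodory's theorem, every point in the convex hull of a subset of
$\R^{n+1}$ is a convex combination of at most $n+2$ of its points.

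\begin{prop}\label{LowerBound}
For every $n\geq1$, $\dgh(\Sp^n,\Sp^{n+1})\geq\frac12\zeta_n$.
\end{prop}

\begin{proof}
Let $R\subseteq\Sp^{n+1}\times\Sp^n$ be any correspondence. By \eqref{GH} we
must show $\dis(R)\geq\zeta_n$, and by Lemma \ref{Helmet} we may assume
$R=-R$. Given $\varepsilon>0$, compactness provides a finite set
$A=-A\subseteq R$ such that every point of $\Sp^{n+1}$ is at distance less
than $\varepsilon$ from the first coordinate of some pair in $A$. The map
\[
\Sp^{n+1}\to\R^{n+1},\qquad
z\mapsto\sum_{(x,y)\in A}\max\bigl(0,\varepsilon-d(z,x)\bigr)\,y
\]
is continuous and odd, so it vanishes at some $z$. The weights at $z$ are not
all zero. By Carath\'eodory's theorem there are therefore $k\leq n+2$ pairs
$(x_i,y_i)\in A$ with $d(z,x_i)<\varepsilon$, and numbers
$\lambda_1\geq\dots\geq\lambda_k>0$, such that $\sum_i\lambda_iy_i=0$. Taking
the inner product with $y_1$ gives
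\[
\sum_{i=2}^k\frac{\lambda_i}{\lambda_1}\langle y_1,y_i\rangle=-1.
\]
This sum has at most $n+1$ terms and $0<\lambda_i/\lambda_1\leq1$, so
$\langle y_1,y_i\rangle\leq\frac{-1}{n+1}$ for some $i$. Then
$d(y_1,y_i)\geq\zeta_n$, while $d(x_1,x_i)<2\varepsilon$. Hence
$\dis(R)\geq\zeta_n-2\varepsilon$, and we let $\varepsilon\to0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Ad} H. Adams.
Tight upper bound on $d_{\mathrm{GH}}(S^1,S^{2k+1})$: GPT's short proof.
arXiv:2608.21587, 2026.

\bibitem{BBI} D. Burago, Y. Burago and S. Ivanov.
\emph{A Course in Metric Geometry}. Graduate Studies in Mathematics 33,
American Mathematical Society, 2001.

\bibitem{DS} L. Dubins and G. Schwarz.
Equidiscontinuity of Borsuk-Ulam functions.
\emph{Pacific Journal of Mathematics} 95 (1981), 51--59.

\bibitem{HJ} M. Harrison and R. A. Jeffs.
Quantitative upper bounds on the Gromov-Hausdorff distance between spheres.
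arXiv:2309.11237, 2023.

\bibitem{KLM} D. Kim, S. Lim and F. M\'emoli.
The Gromov-Hausdorff distance between consecutive spheres.
arXiv:2608.13264, 2026.

\bibitem{LMS} S. Lim, F. M\'emoli and Z. Smith.
The Gromov-Hausdorff distance between spheres.
\emph{Geometry \& Topology} 27 (2023), 3733--3800.

\bibitem{RM} S. Rodr\'iguez Mart\'in.
Some novel constructions of Gromov-Hausdorff-optimal correspondences between
spheres. arXiv:2409.02248, 2024.

\end{thebibliography}
\end{document}
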